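\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dl}{d_{\log}}

\begin{document}

\title[The Hilbert symbol in deeply ramified towers]
{A Short Proof of the Field-of-Norms Formula for the Hilbert Symbol
of Higher Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

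\begin{abstract}
We give a short proof of the explicit formula of Abrashkin and Jenni
for the Hilbert symbol in a strictly deeply ramified tower of higher
local fields. The reciprocity maps of the tower are identified with a
residue by checking three relations. Kummer theory is compared with
Witt--Artin--Schreier theory by computing one logarithm in a quotient
of a ring of Witt vectors.
\end{abstract}
\maketitle

\section*{Introduction}

We fix an odd prime $p$, integers $M,N\geqslant1$ and a finite field
$k$ of characteristic $p$. The Frobenius on Witt vectors is denoted by
$\sigma$, and $\Tr:W(k)\to\Z_p$ is the trace. For a field $L$ we write
$\Gamma_L$ for its absolute Galois group and $K_q(L)$ for its Milnor
$K$-groups, and we put $K_q(L)_M=K_q(L)/p^M$.

Let $F$ be an $N$-dimensional local field of characteristic $0$, with
first residue field of characteristic $p$ and last residue field $k$.
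Extend its normalised first valuation $v$ to the completion $C$ of an
algebraic closure of $F$, and put $\p^r=\{x\in C\mid v(x)\geqslant r\}$.
Let $F_\bullet=(F_n)_{n\geqslant0}$, $F_0=F$, be a strictly deeply
ramified (SDR) tower with parameters $(0,c)$, $0<c\leqslant v(p)$.
Thus $[F_{n+1}:F_n]=p^N$, and $F_n$ has last residue field $k$ and
local parameters $\pi^{(n)}_1,\dots,\pi^{(n)}_N$ satisfying
$(\pi_i^{(n+1)})^p\equiv\pi_i^{(n)}\bmod\p^c$. Put
$F_\infty=\bigcup F_n$ and $\Gamma=\Gamma_{F_\infty}$.

Scholl's field of norms of the tower is
$\cF=k((\bar t_N))\dots((\bar t_1))$, where
$\bar t_i=(\pi_i^{(n)})_n$. Its absolute Galois group is $\Gamma$.
We lift $\cF$ to the ring
$$O(\cF)=\varprojlim_n W_n(k)((t_N))\dots((t_1)),\qquad
\sigma(t_i)=t_i^p .$$
Let $\m^0\subset O(\cF)$ consist of the series $\sum_{a>0}w_at^a$,
where $t^a=t_1^{a_1}\cdots t_N^{a_N}$ and $\Z^N$ is ordered
lexicographically. The residue $\Res$ of a form
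$w\,\dl t_1\wedge\dots\wedge\dl t_N$ is the constant term of $w$.

The formula involves the following maps.

$\bullet$ $\cN_{\cF/F_m}:K_N(\cF)\to K_N(F_m)_M$. An element
$\beta\in K_N(\cF)$ is approximated by elements
$\beta_n\in K_N(F_n)_M$, obtained by replacing the entries of symbols
by their $n$-th components (Subsection \ref{S3.1}). Then
$\cN_{\cF/F_m}(\beta)$ is the common value of $N_{F_n/F_m}\beta_n$
for $n\gg0$.

$\bullet$ The Coleman map $\Col$, which lifts $\beta$ to a sum of
symbols with entries in $O(\cF)^*$ (Subsection \ref{S2.2}).

$\bullet$ The Artin--Hasse--Shafarevich exponential
$\theta^1:\m^0\to1+\m^0$. It is the inverse of the map
$u\mapsto\frac1p\log(u^p/\sigma u)$.

$\bullet$ Fontaine's homomorphism $\gamma$, which sends $t_i$ to
$\lim_n(\pi_i^{(n)})^{p^n}$ (Subsection \ref{S1.2}). It is also
defined on series in the $p$-power roots of the $t_i$. We put
$\theta=\gamma\circ\theta^1:\m^0\to\hat F_\infty^*$.

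The family $(\cN_{\cF/F_m}(\beta))_m$ is norm compatible. The
reciprocity maps of the fields $F_m$ therefore send it to an element
$\tau_\beta$ of $\varprojlim\Gamma_{F_m}^{ab}/p^M=\Gamma^{ab}/p^M$.
If $F_\infty$ contains the $p^M$-th roots of unity, the Hilbert
pairing of the tower is
$$(x,\cN_{\cF/F}(\beta))^{F_\bullet}_M
=\tau_\beta(x^{1/p^M})/x^{1/p^M},\qquad x\in\hat F_\infty^* .$$
When $x$ and these roots of unity lie in $F_m$, this is the Hilbert
symbol of $x$ and $\cN_{\cF/F_m}(\beta)$ in $F_m$.

\begin{definition}
For an integer $\omega\geqslant0$, the tower is
\emph{$\omega$-admissible} if $cp^\omega>2v(p)/(p-1)$ and there is a
primitive $p^{M+\omega}$-th root of unity
$\zeta_{M+\omega}\in F_\omega$.
\end{definition}

For such a tower, choose $H'\in\sigma^{-\omega}(1+\m^0)$ with
$\gamma(H')\equiv\zeta_{M+\omega}\bmod\p^c$, and choose
$H_\omega\in\m^0$ with
$$H_\omega\equiv H'^{\,p^{M+\omega}}-1\mod p^M .$$
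This includes the choice $H'\in1+\m^0$,
$H_\omega=H'^{\,p^{M+\omega}}-1$ made in the Introduction of
\cite{AJ}. We allow the larger group because it always contains a
suitable $H'$ (Subsection \ref{S4.3}).

\begin{Thm}[Abrashkin--Jenni \cite{AJ}]\label{T0}
Let $F_\bullet$ be $\omega$-admissible. For all $f\in\m^0$ and
$\beta\in K_N(\cF)$,
$$(\theta(f),\cN_{\cF/F}(\beta))^{F_\bullet}_M
=\zeta_{M+\omega}^{p^\omega A},\qquad
A=\Tr\,\Res\Big(\frac f{H_\omega}\,\dl\Col(\beta)\Big).$$
\end{Thm}

The proof in \cite{AJ} (see also \cite{Je}) follows the
one-dimensional argument of \cite{Ab}. It computes norms on
topological $K$-groups in special towers and descends to arbitrary
towers. It also proves the invariance of a residue over Witt vectors,
compares the reciprocity maps of Parshin and Fesenko, and shows that
the field-of-norms functor respects class field theory. For the
passage to Kummer theory it refers to the Main Lemma of \cite{Ab}.
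The theorem is shown there to be closely related to Vostokov's formula
\cite{Vo}, which has also been approached through syntomic cohomology
\cite{Ka2} and $(\varphi,\Gamma)$-modules \cite{Ze}.

We keep from \cite{Ab,AJ} the division into a reciprocity law for
Witt--Artin--Schreier characters and a comparison of these with Kummer
characters. Each half gets a direct proof.

For the first half, we evaluate the character of $w\in O(\cF)$ on the
image of $\beta_n$ under the reciprocity map of $F_n$, and regard the
resulting \emph{sequence} as a pairing of $w$ and $\beta$. This pairing
and the residue satisfy the same three relations, and the relations
have only one solution. No norm from $F_{n+1}$ to $F_n$ has to be
computed, and neither class field theory in characteristic $p$ nor the
invariance of residues is needed. The relations are classical. They go
back to Teichm\"uller \cite{Te} and occur in Kato's description of
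cohomology in characteristic $p$ (\cite{Ka1}, \cite[5.1]{Ku}). The
uniqueness proof is a form of the usual argument with the Cartier
operator. Our contribution is to apply it directly to the fields $F_n$.

For the second half, which is a version of the Main Lemma of
\cite{Ab}, we use the logarithm of $[x]/u$, where $\gamma([x])=\gamma(u)$.
This is the familiar period of a Kummer extension in Fontaine's theory
\cite{Fo2}; the $q$-logarithm of \cite{AL} is a related device. We
compute it in a quotient ring where it has a closed form, so that no
crystalline period ring is needed.

Section \ref{S1} states the published results that we use; none is
taken from \cite{AJ} or \cite{Ab}. Section \ref{S2} characterises the
residue pairing, Section \ref{S3} proves the reciprocity law, and
Section \ref{S4} completes the proof of Theorem \ref{T0}. These
sections give the formula with $N_{F_n/F_m}\beta_n$, for all large $n$,
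in place of $\cN_{\cF/F_m}(\beta)$. Section \ref{S5} is independent of
that proof. It checks that these norms stabilise, so that the
definition of $\cN$ does not rest on \cite{AJ} either.

\section{Preliminaries}\label{S1}

\subsection{Higher local fields}\label{S1.1}

An $N$-dimensional local field $L$ has a henselian valuation $\bar v$
with group $\Z^N$, which refines its first valuation. We write $\m_L$
for the maximal ideal of $\bar v$, and $O_L$ for the ring of the first
valuation. For any system of local parameters $u_1,\dots,u_N$ of $\cF$
we have $\cF=k((u_N))\dots((u_1))$. See \cite{Zh}.

For finite extensions $L$ of $F$, class field theory \cite{Ka1,Ku}
gives homomorphisms $\Psi_L:K_N(L)\to\Gamma_L^{ab}$. We use two of
their properties, normalising the sign as in \cite{AJ}.

(R1) If $L'/L$ is finite, then $\Psi_L(N_{L'/L}b)$ is the image of
$\Psi_{L'}(b)$ in $\Gamma_L^{ab}$.

(R2) If $u_1,\dots,u_N$ are local parameters of $L$, then
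$\Psi_L\{u_1,\dots,u_N\}$ acts on $\bar k$ as the Frobenius of the
last residue field of $L$.

\subsection{Fontaine's ring and the field of norms}\label{S1.2}

Let $R=\varprojlim O_C/\p^c$, the limit being taken along $p$-th
powers. We recall some standard facts (\cite{Fo2}, \cite[\S3]{BMS}).
The field $R_0=\mathrm{Frac}\,R$ is algebraically closed. Its elements
$x$ correspond, multiplicatively, to the sequences
$(x^{(n)})_{n\geqslant0}$ in $C$ with $(x^{(n+1)})^p=x^{(n)}$. The ring
$R$ is the valuation ring of $v(x):=v(x^{(0)})$, and the $n$-th
component of $x\in R$ is $x^{(n)}\bmod\p^c$. There is a Galois
equivariant ring homomorphism $\gamma:W(R)\to O_C$ with
$\gamma([x])=x^{(0)}$. Choose $\varepsilon\in R$ with
$\varepsilon^{(0)}=1\ne\varepsilon^{(1)}$ and put
$$\mu=[\varepsilon]-1,\qquad\nu=\sigma^{-1}\mu,\qquad
\xi=\mu/\nu=((1+\nu)^p-1)/\nu .$$
Then $v(\varepsilon-1)=pv(p)/(p-1)$ and $\ker\gamma=\xi W(R)$.

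Scholl's theorem \cite[Theorems 1.3.2--1.3.5]{Sch} gives the following.

(X1) The ring $O_\cF=\varprojlim O_{F_n}/\p^c\subset R$ is a complete
discrete valuation ring with uniformiser $\bar t_1$. Its projections
to $O_{F_n}/\p^c$ are onto and identify the first residue fields of
$\cF$ and $F_n$.

(X2) If $E/F_m$ is finite, the fields $E_n=EF_n$, $n\gg0$, form an SDR
tower with a possibly smaller $c$. Its field of norms $\cE\subset R_0$
is finite and separable over $\cF$. The fields $\cE$ exhaust
$\cF_{sep}$, the action on $R_0$ identifies $\Gamma$ with $\Gamma_\cF$,
and $\cE$ corresponds to $EF_\infty$.

\subsection{Witt--Artin--Schreier characters}\label{S1.3}

A torsion-free ring $B$ with a lift $\sigma$ of Frobenius has a
functorial $\sigma$-equivariant homomorphism $B\to W(B/p)$. This
embeds $O(\cF)$ in $W(\cF)$, with $t_i=[\bar t_i]$. Functoriality for
the projection $W(k)+\m^0\to W(k)$ shows that all Witt coordinates of
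elements of $\m^0$ lie in $\m_\cF$.

For $w\in W(\cF)$ choose $T\in W_M(R_0)$ with $\sigma T-T=w\bmod p^M$.
Then $T\in W_M(\cF_{sep})$, and $\chi_w(\tau)=\tau T-T$ is a continuous
character $\Gamma\to\Z/p^M$. It is additive in $w$, and
$\chi_{\sigma w}=\chi_w$.

\begin{Lem}[Teichm\"uller \cite{Te}]\label{L1.1}
Every $x\in\cF^*$ is a norm from the cyclic extension of $\cF$ cut out
by $\chi_{[x]}$.
\end{Lem}

\begin{proof}
The cyclic algebra $(\chi_{[x]},x)$ is defined over $\Fp(x)$, and it
suffices to split it there. This is automatic if $\Fp(x)$ is finite.
Otherwise, at each place other than $x=0,\infty$ the character is
unramified and $x$ is a unit. At $x=0$ the character is trivial, as
$T=-\sum_{i\geqslant0}[x^{p^i}]$ converges. So all local invariants
but one vanish, and the algebra splits by Hasse's theorem on the
Brauer group of a global field.
\end{proof}

\section{Pairings in characteristic $p$}\label{S2}

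\subsection{A uniqueness statement}\label{S2.1}

Let $S$ be a $\Z/p^M$-module containing $\Z/p^M$. Consider the
following conditions on a bi-additive map $D:O(\cF)\times K_N(\cF)\to S$.

(P1) $D(\sigma w,\beta)=D(w,\beta)$.

(P2) $D(x^{p^M},\{\bar x,y_2,\dots,y_N\})=0$ for $x\in O(\cF)^*$ with
reduction $\bar x$, and all $y_i\in\cF^*$.

(P3) $D(w,\{u_1,\dots,u_N\})=\Tr(w)$ for $w\in W(k)$ and every system
of local parameters $u_1,\dots,u_N$ of $\cF$.

\begin{Prop}\label{P2.1}
At most one map satisfies {\rm(P1)--(P3)}.
\end{Prop}

\begin{proof}
Suppose that two such maps have a non-zero difference. Multiplying it
by a power of $p$, we obtain $D\ne0$ with $pD=0$. Then $D$ is a pairing
on $\cF\times K_N(\cF)/p$ such that
$$D(x^p,\beta)=D(x,\beta),\qquad D(x,\{x,y_2,\dots,y_N\})=0,$$
and $D(k,\beta)=0$ when $\beta$ is a symbol of local parameters.

Such symbols generate $K_N(\cF)$. Indeed, by skew-symmetry and the
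relation $\{y,y\}=\{-1,y\}$, this group is generated by symbols whose
$i$-th entry is either $\bar t_i$ or an element $\eta$ with
$\bar v(\eta)=0$. Writing $\eta=(\eta\bar t_i)/\bar t_i$ expands them
into symbols of local parameters. It therefore suffices to show that
$D(x,\beta)=0$ for $x\in\cF$ and $\beta=\{u_1,\dots,u_N\}$, where the
$u_i$ are local parameters.

Write $x=\sum x_a^pu^a$, where $a$ runs over $\{0,\dots,p-1\}^N$.
If $a_i\ne0$ and $x_a\ne0$, then
$$\{x_a^pu^a,u_1,\dots,\widehat{u_i},\dots,u_N\}
\equiv\pm a_i\beta\mod p,$$
so $D(x_a^pu^a,\beta)=0$. Hence $D(x,\beta)=D(\psi x,\beta)$, where
$\psi x:=x_0$. On Laurent series,
$$\psi\Big(\sum\alpha_au^a\Big)=\sum\alpha_{pa}^{1/p}u^a .$$
Among the exponents occurring in $x$, those of the form
$(0,\dots,0,a_i,\dots,a_N)$ have $a_i$ bounded below. So for large $n$
no negative exponent of $x$ is divisible by $p^n$, and
$\psi^nx\in k+\m_\cF$. By Hensel's lemma each element of $\m_\cF$ has
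the form $z^p-z$ with $z\in\cF$. Thus $D(x,\beta)=D(\psi^nx,\beta)=0$,
a contradiction.
\end{proof}

\subsection{Coleman lifts and the residue pairing}\label{S2.2}

We recall the definition of $\Col$, which extends a construction of
Fontaine \cite{Fo1}. Let $e_1,\dots,e_s$ be an $\Fp$-basis of $k$. For
$a\in\Z^N\setminus p\Z^N$, $a>0$, let $i(a)$ be the least $i$ with
$p\nmid a_i$. By Parshin's theorem (\cite{Pa}, \cite[7.1--7.2]{Fe2}),
the image of $\beta$ in the topological $K$-group $K_N^t(\cF)$ is, up
to torsion of order prime to $p$, uniquely of the form
$$A_0\{\bar t_1,\dots,\bar t_N\}+\sum_{i=1}^N
\{\bar g_i,\bar t_1,\dots,\widehat{\bar t_i},\dots,\bar t_N\},\qquad
\bar g_i=\prod_{j,\ i(a)=i}(1+e_j\bar t^{\,a})^{A_{ja}},$$
where $A_0\in\Z$, $A_{ja}\in\Z_p$ and the products converge. Here $A_0$
is the valuation of $\beta$; it equals $1$ for a symbol of local
parameters. One obtains $\Col(\beta)$ by replacing $\bar t_i$ by $t_i$
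and $e_j$ by $[e_j]$. The map $\Col$ is additive. Since
$K_N^t(\cF)/p^M=K_N(\cF)_M$ \cite{Fe1}, the reduction of $\Col(\beta)$
equals $\beta$ in $K_N(\cF)_M$. As usual,
$\dl\{y_1,\dots,y_N\}=\dl y_1\wedge\dots\wedge\dl y_N$.

\begin{Prop}\label{P2.2}
The pairing $(w,\beta)\mapsto\Tr\,\Res(w\,\dl\Col(\beta))\bmod p^M$
satisfies {\rm(P1)--(P3)}.
\end{Prop}

\begin{proof}
We have $\dl\Col(\beta)=h\,\dl t_1\wedge\dots\wedge\dl t_N$, where
$$h=\sum_bh_bt^b=A_0+\sum_{j,a}(-1)^{i(a)}a_{i(a)}A_{ja}
\sum_{n\geqslant1}(-[e_j]t^a)^n .$$
The equality $h_0=A_0$ gives (P3). Since $p$ is odd and the indices $a$
are not in $p\Z^N$, we have $h_{pb}=\sigma(h_b)$ for all $b$. So the
constant term of $\sigma(w)h$ is $\sigma$ applied to the constant term
of $wh$. This gives (P1).

For (P2), fix $x\in O(\cF)^*$. For $y_1,\dots,y_N\in O(\cF)^*$ put
$$\rho(y_1,\dots,y_N)
=\Res(x^{p^M}\dl y_1\wedge\dots\wedge\dl y_N)\bmod p^M .$$
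Exact forms have residue $0$. If some $y_i$ lies in $1+pO(\cF)$, then
$\dl y_i=d(\log y_i)$. As $d(x^{p^M})\equiv0\bmod p^M$, the form is
then exact modulo $p^M$, and $\rho=0$. So $\rho$ depends only on the
reductions $\bar y_i$. Using the lifts $y$ and $1-y$, we see that it
satisfies the Steinberg relation and factors through $K_N(\cF)_M$.
To check (P2) we may therefore replace the Coleman lift of
$\{\bar x,\bar y_2,\dots,\bar y_N\}$ by $\{x,y_2,\dots,y_N\}$. The
resulting form becomes exact after multiplication by $p^M$, so its
residue in $W(k)$ is $0$.
\end{proof}

\section{Reciprocity in SDR towers}\label{S3}

\subsection{Approximations}\label{S3.1}

A sequence $(x_n)_{n\gg0}$ in $C^*$ \emph{approximates} $x\in R_0^*$ if
there is $r>0$ such that $x_n/x^{(n)}\in1+\p^r$ for all $n\gg0$. This
notion is compatible with products, quotients and the Galois action.
Since $v(x^{(n)})=p^{-n}v(x)\to0$, for $x\in R$ it is equivalent to
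$x_n\equiv x^{(n)}\bmod\p^r$ for some $r>0$ and all $n\gg0$. So on $R$
it is also compatible with non-zero sums. By (X1), every $x\in\cF^*$
has an approximation with $x_n\in F_n^*$. Such approximations of a
system of local parameters of $\cF$ are systems of local parameters of
$F_n$ for $n\gg0$.

For $L\subset C$, let $U^rK_q(L)_M$ be the subgroup generated by the
symbols with an entry in $1+\p^r$. Call a sequence $b_n\in K_N(F_n)_M$
\emph{negligible} if $b_n\in U^rK_N(F_n)_M$ for some $r>0$ and all
$n\gg0$.

Write $\beta\in K_N(\cF)$ as a sum of symbols and replace each entry by
an approximation in $F_\bullet$. Up to a negligible sequence, the
resulting sequence $\beta_n\in K_N(F_n)_M$ depends only on $\beta$.
Indeed, multilinearity is clear. For the Steinberg relation write
$x=y/z$ with $y,z\in O_\cF$; then $y_n/z_n$ approximates $x$, and
$1-y_n/z_n=(z_n-y_n)/z_n$ approximates $1-x$. Any sequence which
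differs from $(\beta_n)$ by a negligible one is called an
\emph{approximation of $\beta$}.

\subsection{The reciprocity law}\label{S3.2}

As $\Gamma=\bigcap\Gamma_{F_n}$, a continuous character
$\chi:\Gamma\to\Z/p^M$ extends to $\Gamma_{F_n}$ for $n\gg0$, and two
extensions agree after increasing $n$. We keep the name $\chi$ for an
extension. Let $E_n/F_n$ and $\cE/\cF$ be the cyclic extensions cut out
by $\chi$. By (X2), $\cE$ is the field of norms of $E_\bullet$, and
$\Gal(\cE/\cF)=\Gal(E_n/F_n)$ for $n\gg0$. So every $z\in\cE^*$ has an
approximation $z_n\in E_n^*$, and $N_{E_n/F_n}z_n$ approximates
$N_{\cE/\cF}z$. By (R1), $\chi\circ\Psi_{F_n}$ vanishes on the symbols
which have an entry in $N_{E_n/F_n}E_n^*$.

\begin{Lem}\label{L3.1}
If $(b_n)$ is negligible, then $\chi(\Psi_{F_n}b_n)=0$ for $n\gg0$.
\end{Lem}

\begin{proof}
Fix $r>0$. Take $z\in O_\cE$ with non-zero trace to $\cF$, and an
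approximation $z_n\in O_{E_n}$. The traces $s_n\in O_{F_n}$ of the
$z_n$ approximate the trace of $z$, so $2v(s_n)<r$ for $n\gg0$. By
Hensel's lemma the polynomial
$$N_{E_n/F_n}(1+z_nX)=1+s_nX+\cdots\in O_{F_n}[X]$$
then takes every value in $F_n\cap(1+\p^r)$ on $O_{F_n}$. So all
elements of this group are norms from $E_n$.
\end{proof}

\begin{Thm}\label{T3.2}
Let $w\in O(\cF)$, and let $(\beta_n)$ approximate $\beta\in K_N(\cF)$.
Then for all $n\gg0$,
$$\chi_w(\Psi_{F_n}\beta_n)=\Tr\,\Res(w\,\dl\Col(\beta))\mod p^M .$$
\end{Thm}

\begin{proof}
Let $S$ be the group of sequences in $\Z/p^M$ modulo those which are
eventually zero. It contains $\Z/p^M$ as the constant sequences. By
Lemma \ref{L3.1},
$$D(w,\beta)=\big(\chi_w(\Psi_{F_n}\beta_n)\big)_n\in S$$
is a well-defined bi-additive pairing. By Propositions \ref{P2.1} and
\ref{P2.2}, it suffices to check (P1)--(P3) for $D$.

Property (P1) holds because $\chi_{\sigma w}=\chi_w$.

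For (P2), note that $x^{p^M}\equiv\sigma^M[\bar x]$ in $W_M(\cF)$, so
$x^{p^M}$ has the character $\chi=\chi_{[\bar x]}$. By Lemma
\ref{L1.1}, $\bar x=N_{\cE/\cF}z$ for some $z\in\cE^*$. We may
approximate $\bar x$ by the norms $N_{E_n/F_n}z_n$, and then
$\chi(\Psi_{F_n}\beta_n)=0$.

For (P3), let $w\in W(k)$. A solution of $\sigma T-T=w$ lies in
$W_M(\bar k)$, so $\chi_w$ extends to a character of $\Gamma_F$ that
factors through $\Gal(\bar k/k)$. Its value on the Frobenius is
$\sigma^sT-T=\Tr(w)$, where $s=[k:\Fp]$. We may take $\beta_n$ to be a
symbol of local parameters of $F_n$ and apply (R2).
\end{proof}

\begin{remark}
The right-hand side is the Witt symbol by which Parshin \cite{Pa}
defines the reciprocity map of $\cF$, computed with the lift
$\Col(\beta)$. Every character $\Gamma\to\Z/p^M$ is a $\chi_w$ with
$w\in O(\cF)$. So $\tau_\beta$ is also the image of $\beta$ under
Parshin's map, which is how it enters the proof in \cite{AJ}.
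\end{remark}

\section{The Hilbert symbol}\label{S4}

\subsection{A quotient of a ring of Witt vectors}\label{S4.1}

The residue field of $R$ is algebraic over the first residue field of
$\cF$. Hence $\bar v$ has a unique extension from $\cF$ to $R_0$ which
refines $v$. Let $R^+\subset R$ be its valuation ring and $\gM$ its
maximal ideal. Both are stable under $\Gamma$, and $\gM$ contains all
$x$ with $v(x)>0$. Put $W^+=W(R^+)$, and let $J\subset W^+$ be the
ideal of vectors with all coordinates in $\gM$. Then $\sigma J=J$, and
the following hold.

(J1) $J$ is $p$-adically closed in $W(R_0)$, and $pz\in J$ implies
$z\in J$. Both statements are clear on coordinates.

(J2) $(\sigma-1)J=J$. By successive approximation it suffices to solve
$X^p-X=z$ in $\gM$ for $z\in\gM$. The roots lie in $R^+$ and have
product $z$, so one of them lies in $\gM$.

(J3) $\m^0\subset J$ and $\nu W(R)\subset J$. The first inclusion was
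noted in Subsection \ref{S1.3}. The second holds because $\nu$ vanishes
in the Witt vectors of the residue field of $R$.

Since $\mu$ is a unit of $W(R_0)$, (J1) also holds for $\mu J$. So
$$B=W^+/\mu J$$
is $p$-adically complete and has no $p$-torsion. For $b\in\Z_p$, the
binomial series and (J3) give $[\varepsilon^b]\equiv1+b\mu\bmod\mu J$.
In particular $\tau\mu\in\mu W^+$ for $\tau\in\Gamma$, so $\Gamma$ acts
on $B$. The elements $1+z\in B$ with $z$ nilpotent modulo $p$ form a
group, on which the logarithmic series defines a $\Gamma$-equivariant
homomorphism to $B[1/p]$. As $\mu^2=0$ in $B$, we have
$\log[\varepsilon^b]=b\mu$.

Finally, $\xi\equiv p\bmod\nu W^+$ and $\sigma\xi\equiv p\bmod\mu W^+$.
Therefore
\begin{equation}\label{E4.1}
\xi^2z=p\xi z\quad\text{and}\quad\sigma(\xi z)=p\,\sigma(z)
\qquad\text{in $B$, for all $z\in J$.}
\end{equation}

\subsection{Kummer and Witt--Artin--Schreier characters}\label{S4.2}

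\begin{Prop}\label{P4.1}
Let $H\in\m^0$ satisfy $H\equiv\mu\bmod(p^M,\mu^2)W^+$. Then
$H\in O(\cF)^*$, and for every $f\in\m^0$ there is a $p^M$-th root
$\varrho$ of $\theta(f)$ such that
$$\tau(\varrho)/\varrho=(\varepsilon^{(M)})^{\chi_{f/H}(\tau)}
\qquad(\tau\in\Gamma).$$
\end{Prop}

\begin{proof}
The congruence shows that $H\not\equiv0\bmod p$, so $H$ is a unit of
$O(\cF)$. Put $u=\theta^1(f)\in1+J$. Choose $x\in R$ with
$x^{(0)}=\gamma(u)$ and put $\varrho=x^{(M)}$. For $\tau\in\Gamma$ we
have $\tau x=\varepsilon^bx$ with $b\in\Z_p$. We must show that
$b\equiv\chi_{f/H}(\tau)\bmod p^M$.

We have $[x]-u\in\ker\gamma=\xi W(R)$. Reducing modulo $p$ gives
$x\in1+\gM$. So $y=[x]/u$ lies in $1+J$, and $y=1+\xi z$ with
$z\in W(R)$. By (J3), $pz=\xi z-(\xi-p)z\in J$, and so $z\in J$.

Put $\lambda=\frac1p\log(1+pz)\in J$. By \eqref{E4.1}, in $B$ we have
$(\xi z)^n=p^{n-1}\xi z^n$ and $\sigma y=1+p\,\sigma z$. Hence
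$$\log y=\xi\lambda,\qquad\log\sigma y=p\,\sigma\lambda
\qquad\text{in $B$.}$$
Now take logarithms in the identities $\sigma y/y^p=u^p/\sigma u$ and
$\tau y/y=[\varepsilon^b]$. After cancelling $p$ in the first, we get
\begin{equation}\label{E4.2}
\sigma\lambda-\xi\lambda\equiv f,\qquad
\tau(\xi\lambda)-\xi\lambda\equiv b\mu\mod\mu J .
\end{equation}

From now on we work in $W_M(R_0)$, and keep the names $W^+$ and $J$ for
the images. There $H=\mu(1+\mu h)$ with $h\in W^+$, so
$$\mu/H\in1+J,\qquad1/H-1/\mu\in W^+ .$$
Put $T=\xi\lambda/H$. Since $\xi\lambda$ and $f$ lie in $J$, we have
$T\equiv\xi\lambda/\mu=\lambda/\nu$ and $f/H\equiv f/\mu$ modulo $J$.
Using $\sigma\nu=\mu$ and $\tau H=H$, we deduce from \eqref{E4.2} that
$$\sigma T-T\equiv\frac{\sigma\lambda-\xi\lambda}{\mu}\equiv\frac fH,
\qquad\tau T-T\equiv\frac{b\mu}H\equiv b\mod J .$$
By (J2) we can add an element of $J$ to $T$ so that the first
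congruence becomes an equality. The second congruence is unaffected.
Thus $\chi_{f/H}(\tau)-b$ lies in $J\cap\Z/p^M=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T0}}\label{S4.3}

First, $H'$ and $H_\omega$ exist. By (X1) there is $G\in1+\m^0$ whose
reduction has $\omega$-th component $\zeta_{M+\omega}\bmod\p^c$, and we
can take $H'=\sigma^{-\omega}G$. For any $H'$ we have
$H'^{\,p^\omega}\equiv\sigma^\omega H'\bmod p$, so we can take
$H_\omega=(\sigma^\omega H')^{p^M}-1$.

Now let $H'$ and $H_\omega$ be arbitrary. Choose $\varepsilon$ with
$\varepsilon^{(M+\omega)}=\zeta_{M+\omega}$, so that
$\varepsilon^{(M)}=\zeta_{M+\omega}^{p^\omega}$. Let $h\in R^+$ be the
reduction of $H'$. The condition on $\gamma(H')$ says that
$v(h-\varepsilon^{p^{-M-\omega}})\geqslant c$. By admissibility,
$$v\big(h^{p^{\omega+1}}-\varepsilon^{p^{1-M}}\big)
\geqslant cp^{\omega+1}>2v(\varepsilon-1).$$
So $H'^{\,p^{\omega+1}}\equiv[\varepsilon^{p^{1-M}}]\bmod(p,\mu^2)W^+$.
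Raising this to the power $p^{M-1}$ gives
$H_\omega\equiv\mu\bmod(p^M,\mu^2)W^+$.

Put $\chi=\chi_{f/H_\omega}$. By Proposition \ref{P4.1}, the symbol in
Theorem \ref{T0} equals $\zeta_{M+\omega}^{p^\omega\chi(\tau_\beta)}$.
Extend $\chi$ to some $\Gamma_{F_m}$. By (R1) and Theorem \ref{T3.2},
for $n\gg0$,
$$\chi(\tau_\beta)=\chi(\Psi_{F_m}N_{F_n/F_m}\beta_n)
=\chi(\Psi_{F_n}\beta_n)=A\bmod p^M .$$
This proves Theorem \ref{T0}. \qed

\section{Existence of the map $\cN$}\label{S5}

In \cite[\S4]{AJ} the elements $\cN_{\cF/F_m}(\beta)$ are constructed
as limits of norms of approximations. Here is a direct proof, for any
SDR tower, that these norms stabilise.

\begin{Prop}\label{P5.1}
Let $(\beta_n)$ approximate $\beta$. For $n\gg0$, the element
$N_{F_n/F_m}\beta_n\in K_N(F_m)_M$ is independent of $n$ and of the
approximation.
\end{Prop}

Let $F'$ be the fixed field of a Sylow pro-$p$-subgroup of $\Gamma_F$,
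and put $F_n'=F_nF'=F_n\otimes_FF'$. The maps
$K_N(F_n)_M\to K_N(F_n')_M$ are injective and commute with norms
\cite[\S7.3]{GS}. So we may work in the tower $F'_\bullet$.

\subsection{One step of the tower}\label{S5.1}

Fix $0<\delta<c/p$. Let $n$ be so large that
$(\pi_i^{(n+1)})^p/\pi_i^{(n)}\in1+\p^{p\delta}$ for all $i$. Since
$\Gamma_{F'}$ is a pro-$p$-group, there is a chain
$$F_n'=L_0\subset L_1\subset\dots\subset L_N=F'_{n+1}$$
of cyclic extensions of degree $p$. The monomials $(\pi^{(n+1)})^a$,
$a\in\{0,\dots,p-1\}^N$, have distinct values modulo $\bar v(L_0^*)$.
So they form a basis of $L_N/L_0$, and $\bar v(L_{i-1}^*)$ has index
$p$ in $\bar v(L_i^*)$. Moreover, each term of an expansion
$x=\sum x_a(\pi^{(n+1)})^a\ne0$ has valuation at least $v(x)$. Hence
$$\phi(x):=\sum x_a^p(\pi^{(n)})^a\in L_0\qquad\text{satisfies}\qquad
\phi(x)/x^p\in1+\p^{p\delta}.$$
It follows that $x'/x\in1+\p^\delta$ for every conjugate $x'$ of $x$
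over $L_0$. Write $N_i=N_{L_i/L_{i-1}}$. For $x\in L_i^*$,
$z\in L_i\cap\p^r$ and $r\geqslant\delta$, we obtain
\begin{equation}\label{E5.1}
N_i(x)/\phi(x)\in1+\p^\delta,\qquad
N_i(1+z)\equiv(1+z)^p\equiv1\mod\p^{r+\delta}.
\end{equation}

The map $\phi$ induces a ring homomorphism
$K_*(L_N)_M\to K_*(L_0)_M/U^\delta$. Indeed, it is multiplicative
modulo $1+\p^\delta$. If $x+y=1$ and $v(x)\leqslant v(y)$, then
$1-\phi(y)\in\phi(x)(1+\p^\delta)$, which gives the Steinberg relation.

We also have $U^r\cdot U^{\delta}\subset U^{r+\delta}$, by the identity
$$\{1-x,1-y\}=\{x(1-y),\,1+xy/(1-x)\},$$
which is the Steinberg relation for $x(1-y)$. Finally, $U^r=0$ for
$r>2Mv(p)$, because the elements of $L_i\cap(1+\p^r)$ are then
$p^M$-th powers.

Since all finite extensions of $L_{i-1}$ have $p$-power degree, the
lemma of Bass and Tate (\cite{BT}, \cite[\S7.2]{GS}) shows that
$K_q(L_i)$ is generated by the products $\{x\}b$ with $x\in L_i^*$ and
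$b\in K_{q-1}(L_{i-1})$. We need a filtered version; see \cite{Mo} for
closely related results.

\begin{Lem}\label{L5.2}
For $r>0$, the group $U^rK_q(L_i)_M$ is generated by those products
$\{x\}b$ in which $x\in1+\p^r$ or $b\in U^rK_{q-1}(L_{i-1})_M$.
\end{Lem}

\begin{proof}
By the lemma of Bass and Tate it suffices to treat $\{1+z,y\}$, where
$z\in L_i\cap\p^r$ and $y\in L_i^*$. We may assume that
$\bar v(y)\notin\bar v(L_{i-1}^*)$, since such elements generate
$L_i^*$. Then $z=\sum_{0\leqslant j<p}a_jy^j$ with $a_j\in L_{i-1}$
and all terms in $\p^r$. So $1+z=(1+z')\prod_j(1+a_jy^j)$ with
$z'\in\p^{2r}$. Repeating this until the first factor is a $p^M$-th
power, we reduce to $z=ay^j$ with $a\in L_{i-1}^*$. For $j=0$ the symbol
is of the second kind. For $0<j<p$ it is of the first kind, since
$j\{1+ay^j,y\}=-\{1+ay^j,-a\}$.
\end{proof}

\begin{Lem}\label{L5.3}
Let $0\leqslant i\leqslant N$ and $r\geqslant\delta$. On $K_i(L_i)_M$,

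{\rm a)} $N_{L_i/L_0}\equiv\phi\bmod U^\delta$;

{\rm b)} $N_{L_i/L_0}$ maps $U^r$ into $U^{r+\delta}$.
\end{Lem}

\begin{proof}
By Lemma \ref{L5.2}, \eqref{E5.1} and the projection formula, every
$N_j$ maps $U^r$ into $U^r$ in all degrees. We use induction on $i$,
the case $i=0$ being trivial. Let $x\in L_i^*$ and
$b\in K_{i-1}(L_{i-1})_M$, and write $N_i(x)=\phi(x)\eta$ with
$\eta\in1+\p^\delta$. Then
$$N_{L_i/L_0}(\{x\}b)=\{\phi(x)\}\,N_{L_{i-1}/L_0}(b)
+N_{L_{i-1}/L_0}(\{\eta\}b).$$
The last term lies in $U^\delta$, which gives a). If $b\in U^r$, the
first term on the right lies in $U^{r+\delta}$ by induction, and so
does the second because $\{\eta\}b\in U^{r+\delta}$. If $x\in1+\p^r$,
then $N_i(\{x\}b)\in U^{r+\delta}$ by \eqref{E5.1}. With Lemma
\ref{L5.2} this gives b).
\end{proof}

\subsection{Proof of Proposition \ref{P5.1}}

By Lemma \ref{L5.3}b), each sufficiently high step of the tower raises
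the filtration by $\delta$. So $N_{F_n'/F_m'}$ kills
$U^\delta K_N(F_n')_M$ for $n\gg0$. As $\delta$ can be arbitrarily
small, this gives the independence of the approximation.

If $x_n\in F_n^*$ approximates $x\in\cF^*$, then
$\phi(x_{n+1})/x_n\in1+\p^\delta$ for small $\delta$ and $n\gg0$. By
Lemma \ref{L5.3}a), $N_{F'_{n+1}/F'_n}\beta_{n+1}-\beta_n\in U^\delta$
for $n\gg0$. Applying $N_{F_n'/F_m'}$ gives the independence of $n$.
\qed

\end{document}
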